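\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\begin{document}
\title[From a perfect matching to a Hamilton cycle]{On a Hamilton cycle in a bipartite graph with randomly identified sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identifying the two sides of a bipartite graph on $n+n$ vertices produces a digraph on $n$ vertices. Let the graph be arbitrary, except that it has a perfect matching and that Hall's inequality holds with a surplus $\sqrt n\log^2 n$ for the sets of size between $o(n)$ and $n-o(n)$. We prove that a uniformly random identification gives a Hamiltonian digraph asymptotically almost surely (a.a.s.), and that a Hamilton cycle can be found in polynomial time. A surplus of order $\sqrt n$ is not enough. For random digraphs invariant under relabeling of the heads, this reduces Hamiltonicity to Hall-type estimates. As an application, the two-round selection digraph with $1+2/e$ choices per vertex in each direction is a.a.s.\@ Hamiltonian. This strengthens both the 2-in, 2-out theorem of Cooper and Frieze and the matching theorem of Karo\'nski, Overman and Pittel. No computer assistance is used.
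\end{abstract}

\keywords{bipartite graphs, perfect matchings, Hamilton cycles, random digraphs}
\subjclass[2020]{05C20, 05C45, 05C70, 05C80, 60C05}
\maketitle

\section{Introduction and main results}

Let $V_1$ and $V_2$ be sets of $n$ rows and $n$ columns. In the random bipartite graph $B_n(d)$, every vertex is joined to $d$ vertices of the other side, selected uniformly and independently. Walkup \cite{Wal} showed that $B_n(2)$ a.a.s.\@ has a perfect matching, while $B_n(1)$ does not. Karo\'nski and Pittel \cite{KP} proposed a more economical, two-round rule. In its general form $B_{n,m}$, every vertex selects once, and a second selection is granted to the ``unpopular'' vertices, those selected at most $m$ times in the first round. Karo\'nski, Overman and Pittel \cite{KOP} proved, with the help of numerical optimization, that $B_{n,m}$ a.a.s.\@ has a perfect matching if $m\ge1$. For $m=1$ a vertex makes about $1+2/e$ selections on average.

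If $V_1$ and $V_2$ are copies of $[n]$, a bipartite graph is the same thing as a digraph on $[n]$, loops allowed. A perfect matching is then a cover by disjoint directed cycles, and one asks whether a single cycle will do. This question has been answered one model at a time. Frieze \cite{F88} found the threshold for the classical random digraph. Cooper, Frieze and Molloy \cite{CFM} treated random regular digraphs. Cooper and Frieze proved Hamiltonicity for the digraph of $B_n(3)$ in \cite{CF94}, and for that of $B_n(2)$, the 2-in, 2-out digraph, in \cite{CF00}. Recently they considered digraphs conditioned on the minimum degree \cite{CF23,CF26}. See \cite{Fbib} for further references.

We show that the step from a perfect matching to a Hamilton cycle needs almost no information about the model. The graph may even be deterministic, as long as its two sides are identified at random.

For a bipartite graph $B$ on $(V_1,V_2)$ and a bijection $\pi:V_2\to V_1$, let $D(B,\pi)$ be the digraph on $V_1$ with an arc $x\to\pi(y)$ for each edge $xy$ of $B$. We view a perfect matching as a bijection $\sigma:V_1\to V_2$, so that the permutation $\pi\sigma$ is a cycle cover of $D(B,\pi)$. Let $\Gamma(K)$ be the set of neighbors of $K$ in $B$, and put
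\[
s:=\lceil \sqrt n\,\log^2 n\rceil .
\]
{\it We say that $B$ has $\delta$-surplus if $|\Gamma(K)|\ge |K|+s$ for every $K\subseteq V_1$ with $\delta n\le |K|\le(1-\delta)n$.}

\begin{theorem}\label{main}
Fix $\delta\in(0,1/200]$. Let $B$ have a perfect matching $\sigma$ and $\delta$-surplus, and let $\pi$ be uniformly random. Then, uniformly in $B$ and $\sigma$,
\[
\PP\bigl(D(B,\pi)\text{ is Hamiltonian}\bigr)\ge 1-3\delta-o(1).
\]
Moreover, there is a randomized polynomial-time algorithm that, given $D(B,\pi)$ and $\pi\sigma$, finds with at least this probability a Hamilton cycle sharing all but $O(\sqrt n\log n)$ arcs with $\pi\sigma$.
\end{theorem}

Equivalently, the union of $B$ and a uniformly random perfect matching is likely to have a Hamilton cycle through all edges of that matching. Nothing is assumed about degrees, or about expansion of small sets. For example, let $B$ be $d$-regular, with second singular value at most $(1-n^{-1/2}\log^3n)d$. By Tanner's bound \cite{Tan}, $B$ has $\delta$-surplus for every fixed $\delta$ and large $n$, so $D(B,\pi)$ is a.a.s.\@ Hamiltonian, even for $d=3$. For comparison, the recent deterministic Hamiltonicity theorems for undirected expanders require a large constant expansion factor \cite{DMMPS}, or regularity and polylogarithmic degree \cite{BJ,Muy}.

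\begin{corollary}\label{cor}
Let $B_n$ be a random bipartite graph on two copies of $[n]$ whose distribution is invariant under permutations of the columns, and let $D_n$ be the corresponding digraph. Suppose that, for each fixed $\delta>0$, the probability that $B_n$ has a perfect matching but does not have $\delta$-surplus tends to zero. Then
\[
\PP(D_n\text{ is Hamiltonian})=\PP(B_n\text{ has a perfect matching})-o(1),
\]
and a randomized polynomial-time algorithm finds a Hamilton cycle with this probability, up to $o(1)$.
\end{corollary}

Indeed, take an independent uniform permutation $\pi$ and rename each column $y$ as $\pi^{-1}(y)$. The new graph $B'$ is independent of $\pi$, and $D_n=D(B',\pi)$. Compute a perfect matching from $B'$ alone, apply Theorem \ref{main}, and let $\delta\downarrow0$; the algorithm does not depend on $\delta$. For independent edges of probability $p\gg1/n$ the surplus is immediate from a union bound. So Frieze's limit law \cite{F88} becomes a consequence of the Erd\H os--R\'enyi theorem on perfect matchings \cite{ER}.

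The term $3\delta$ in Theorem \ref{main} has the right order. If $B$ consists of $\lfloor\delta n/2\rfloor$ isolated edges and a complete bipartite graph, then one of those edges becomes a loop with probability at least $\delta/3$ for large $n$. The surplus $s$ is best possible up to the logarithmic factor.

\begin{theorem}\label{sharp}
For every $\delta\in(0,1/2)$ there is $c>0$ such that, for infinitely many $n$, some $B$ has a perfect matching, satisfies $|\Gamma(K)|\ge|K|+c\sqrt n$ for all $K\subseteq V_1$ with $\delta n\le|K|\le(1-\delta)n$, and yet
\[
\PP\bigl(D(B,\pi)\text{ is Hamiltonian}\bigr)\le 1/2.
\]
\end{theorem}

Finally, let $D_{n,m}$ be the digraph of $B_{n,m}$. In it every vertex selects one out-neighbor and one in-neighbor. A vertex selected at most $m$ times as an in-neighbor then selects a second out-neighbor, and vice versa.

\begin{theorem}\label{two}
Let $1\le m\le\infty$. Then $D_{n,m}$ is a.a.s.\@ Hamiltonian, and a randomized polynomial-time algorithm a.a.s.\@ finds a Hamilton cycle in it.
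\end{theorem}

Thus $1+2/e$ selections per vertex in each direction suffice, in place of the two in \cite{CF00}, which is the case $m=\infty$. We know of no published polynomial-time algorithm even for that case. The proof contains a derivation by hand of the matching theorem of \cite{KOP} for $m\ge 1$. The case $m=0$ is not considered here.

The outline of the proof of Theorem \ref{main} comes from the three-phase method of \cite{CF94,CF00}: find a cycle cover, remove its short cycles, and join the rest. Permuting the columns to make a cycle cover uniformly random is also a standard device, see \cite{CF23,FKS,FSS}. The three-phase method uses fresh random edges in its last two phases, and we have none. Instead we set aside, before $\pi$ is revealed, $O(\log n)$ disjoint bundles of short alternating cycles of $B$, and we show that switching along some of the bundles leaves a single cycle. The tools we borrow are region growing \cite{LR}, a parity count from \cite{ST}, Boccara's formula \cite{Boc}, and the small subgraph conditioning method of Robinson and Wormald \cite{RW}.

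\section{Proof of Theorem \ref{main}}

Throughout, $n$ is large and permutations are composed from right to left. Put
\[
V:=V_1,\qquad f:=\pi\sigma,\qquad \ell:=20\sqrt n/\log n .
\]
Then $f$ is a uniform permutation of $V$. Let $G$ be the digraph on $V$ with an arc $x\to x'$ whenever $x\ne x'$ and $x\sigma(x')$ is an edge of $B$. It does not depend on $\pi$, and it can be read off from $D(B,\pi)$ and $f$. All paths and cycles in $G$ are directed.

Call a permutation $\rho$ of $V$ {\it admissible} if $x\to\rho(x)$ is an arc of $G$ whenever $\rho(x)\ne x$. In that case $\sigma\rho$ is a perfect matching of $B$. So we are looking for an admissible $\rho$ such that $f\rho$ is an $n$-cycle.

Let $\partial K$ be the set of out-neighbors of $K$ in $G$ that lie outside $K$. Since $\Gamma(K)=\sigma(K\cup\partial K)$, the surplus condition says that
\begin{equation}\label{gap}
|\partial K|<s\quad\Longrightarrow\quad |K|<\delta n\ \text{ or }\ |K|>(1-\delta)n .
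\end{equation}

\subsection{Short paths.}
The first lemma is proved by region growing, as in \cite{LR}.

\begin{lemma}\label{core}
Let $X\subseteq V$, $|X|\le s/2$, and let $w$ assign to the vertices positive integer weights of sum at most $2n$. In polynomial time one can find $C\subseteq V\setminus X$ with $|C|>(1-2\delta)n$ such that, for all $a,b\in C$, there is a path from $a$ to $b$ in $G[C]$ whose vertices have total weight at most $\ell$.
\end{lemma}

\begin{proof}
Let $\eta=s/(5n)$. We maintain a partition $V=A\cup A'\cup Z\cup C$ such that all out-neighbors of $A$ are in $A\cup Z$, all in-neighbors of $A'$ are in $A'\cup Z$, and
\[
|Z|\le|X|+\eta\, w(V\setminus C).
\]
In particular $|Z|<s$. Initially $A=A'=\emptyset$ and $Z=X$.

Given $a\in C$, let $d(x)$ be the least weight of a path from $a$ to $x$ in $G[C]$. Among the vertices with $d(x)<\infty$ define, for integers $j\ge0$,
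\[
S_j=\{x: d(x)\le j\},\qquad T_j=\{x: d(x)-w(x)\le j<d(x)\}.
\]
The out-neighbors of $S_j$ in $C$ belong to $S_j\cup T_j$, and so does $a$. Put $v_j=\sum_{i<j}|T_i|$. A vertex $x$ lies in at most $w(x)$ of the sets $T_i$, and $T_i\subseteq S_j\cup T_j$ for $i<j$. Hence $v_j\le w(S_j\cup T_j)\le 2n$. Also $v_1=1$, and $(1+\eta)^{\lfloor\ell/2\rfloor}=n^{2+o(1)}$. So there is $j\in[1,\ell/2]$ with $|T_j|\le\eta v_j$. If $|S_j|\le|C|/2$ for this $j$, move $S_j$ to $A$ and $T_j$ to $Z$. This shrinks $C$ and preserves the three properties, since no arc goes from $C$ to $A'$. We also allow the same move with all arcs reversed, in which $S_j$ goes to $A'$. Continue while any move is possible.

Both $\partial A$ and $\partial(A\cup C)$ are contained in $Z$. By \eqref{gap}, neither $|A|$ nor $|A'\cup Z|$ is ever in $[\delta n,(1-\delta)n]$. These two numbers start below $\delta n$ and grow by at most $n/2+s$ per move, so they stay below $\delta n$. Thus $|C|>(1-2\delta)n$. At the end, every vertex of $C$ reaches more than half of $C$, and is reached from more than half of $C$, by paths of weight at most $\ell/2$. The lemma follows.
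\end{proof}

Taking $w\equiv1$, and closing a path to $b$ from one of its out-neighbors in $C$, we see that
\begin{equation}\label{short}
\text{every vertex of $C$ lies on a cycle of $G[C]$ of length at most $\ell$.}
\end{equation}

\subsection{An even cycle.}
With probability $1/2$ the sign of $f$ differs from that of an $n$-cycle. So we need an odd admissible permutation.

\begin{lemma}\label{even}
In polynomial time one can find a cycle of $G$ whose length is even and at most $54\ell$.
\end{lemma}

\begin{proof}
{\bf (1)} We first construct many small strongly connected sets that rarely meet. For $j=1,\dots,n$ in turn we define a function $p_j:V\to[0,1]$ with $\sum_xp_j(x)\le2\ell$. Given $p_1,\dots,p_{j-1}$, the weights
\[
w_j(x):=1+\Bigl\lfloor\frac1{2\ell}\sum_{i<j}p_i(x)\Bigr\rfloor
\]
have sum at most $2n$. Let $C_j$ be given by Lemma \ref{core} for $w_j$ and $X=\emptyset$. For $a,b\in C_j$, let $S_j(a,b)$ be the set of vertices on the two paths, from $a$ to $b$ and back, that the lemma provides. For all other pairs let $S_j(a,b)=\emptyset$. Define $p_j(x)$ as the proportion of the $n^2$ pairs $(a,b)$ with $x\in S_j(a,b)$. Then $\sum_xp_j(x)w_j(x)\le2\ell$. This gives the required bound on $\sum_x p_j(x)$, and also
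\[
\sum_xp_j(x)\sum_{i<j}p_i(x)\le4\ell^2 .
\]
So the average $p=n^{-1}\sum_jp_j$ satisfies
\begin{equation}\label{meet}
\sum_xp(x)^2\le\frac{8\ell^2+2\ell}{n}=o(1).
\end{equation}

{\bf (2)} Replace each edge of $K_{3,3}$ by a path of three edges, obtaining a graph with $27$ edges. Map its vertices into $V$ uniformly and independently, and give each edge an independent uniform index in $[n]$. For an edge $e$ with index $j$, whose ends are mapped to $a$ and $b$, put $S_e=S_j(a,b)$. Then $\PP(S_e=\emptyset)\le4\delta$. If $e$ and $e'$ have no common end, then $S_e$ and $S_{e'}$ are independent, so by \eqref{meet} they meet with probability $o(1)$. As $108\delta<1$, in some outcome all $S_e$ are nonempty, and two of them meet exactly when the edges share an end. There are polynomially many outcomes, so we can find such a one.

For a vertex $v$ of $K_{3,3}$ let $J_v$ be the union of the three sets $S_e$ with $e$ incident to $v$. The six sets $J_v$ are disjoint and strongly connected. For an edge $vv'$ of $K_{3,3}$, the set belonging to the middle edge of its path is strongly connected. It meets $J_v$ and $J_{v'}$, no other $J$-set, and no other middle set.

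{\bf (3)} Name the sides of $K_{3,3}$ as $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and orient the edges by $a_i\to b_i$ and $b_i\to a_j$, $j\neq i$. For each arc $v\to v'$ choose, in its middle set, a path from $J_v$ to $J_{v'}$ with no inner vertex in $J_v\cup J_{v'}$. These nine paths are disjoint. There are two ways to pass through each vertex $v$ of the oriented $K_{3,3}$. For each of them fix a path in $J_v$ that joins the corresponding incoming and outgoing paths.

The oriented $K_{3,3}$ has five cycles, three of length four and two of length six. Each of them now yields a cycle of $G$, with at most $27\cdot2\ell$ vertices. Each arc $a_i\to b_i$ is used by four of the five cycles. Each other arc, and each passage through a vertex, is used by two. So the five lengths have an even sum, and one of them is even. (This is the count behind the ``odd double cycles'' of Seymour and Thomassen \cite{ST}.)
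\end{proof}

\subsection{The reserve.}
Let $k=\lceil8\log n\rceil$. We claim that there are admissible permutations $\rho_1,\dots,\rho_k$ with disjoint supports, each of size between $\sqrt n$ and $\sqrt n+55\ell$, such that {\it $\rho_1$ is odd}.

To see this, set aside the cycle from Lemma \ref{even}. Use \eqref{short} repeatedly, with $X$ the set of vertices taken so far, to collect further disjoint cycles of length at most $\ell$. Group them into $k$ bundles, closing a bundle once it has at least $\sqrt n$ vertices. All along $|X|=O(\sqrt n\log n)$, which is below $s/2$. Let $\rho_i$ be the product of the cycles in the $i$-th bundle. If $\rho_1$ is even, add to it the cycle that was set aside.

These permutations depend on $G$ only. Let $U$ be the union of their supports, and write
\[
u:=|U|=(8+o(1))\sqrt n\log n,\qquad \rho_I:=\prod_{i\in I}\rho_i\quad(I\subseteq[k]).
\]
Each $\rho_I$ is admissible and moves $(1+o(1))u|I|/k$ points.

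\begin{lemma}\label{join}
If $\tau$ is a uniform permutation of $U$, then a.a.s.\@ $\tau\rho_I$ is a $u$-cycle for some $I\subseteq[k]$.
\end{lemma}

\begin{proof}
We use small subgraph conditioning in the following form, see \cite{Jan} and \cite[Theorem 4.1]{Wor}. Let $Y,\xi_1,\xi_2,\dots$ be nonnegative integer random variables depending on $n$, with $\EE Y>0$. Let $\lambda_j>0$ and $\eps_j>-1$ be constants with $\sum_j\lambda_j\eps_j^2<\infty$. Suppose that for every fixed finite sequence $(r_j)$ of nonnegative integers, the product of falling factorials $\Phi=\prod_j(\xi_j)_{r_j}$ satisfies
\begin{equation}\label{mom}
\EE\,\Phi\to\prod_j\lambda_j^{r_j},\qquad
\frac{\EE[Y\Phi]}{\EE Y}\to\prod_j\bigl(\lambda_j(1+\eps_j)\bigr)^{r_j},
\end{equation}
and that $\EE Y^2/(\EE Y)^2\le\exp\bigl(\sum_j\lambda_j\eps_j^2\bigr)+o(1)$. Then a.a.s.\@ $Y>0$.

Let $Y$ count the sets $I$ for which $\tau\rho_I$ is a $u$-cycle, so $\EE Y=2^k/u$. We take
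\[
\lambda_j=2^j/j,\qquad \eps_j=-2^{-j},\qquad\text{so that}\quad \exp\Bigl(\sum_j\lambda_j\eps_j^2\Bigr)=2 .
\]

{\bf (1)} For a permutation $\rho$ of $U$ and a uniform $u$-cycle $h$, let $q(\rho)$ be the probability that $h\rho$ is a $u$-cycle. It is zero for odd $\rho$. By Boccara's formula \cite{Boc},
\[
q(\rho)=\int_0^1\prod_i\bigl(t^{c_i}-(t-1)^{c_i}\bigr)\,dt,
\]
where the $c_i$ are the cycle lengths of $\rho$. A fixed point contributes the factor $1$. For $c\ge2$,
\[
|t^c-(t-1)^c|\le\bigl(t^2+(1-t)^2\bigr)^{c/2}\le e^{-ct(1-t)} .
\]
So if $\rho$ moves $d\to\infty$ points, then $q(\rho)\le\int_0^1e^{-dt(1-t)}dt=(2+o(1))/d$.

Since $\rho_I^{-1}\rho_{I'}$ has the cycle type of $\rho_{I\triangle I'}$, we have
\[
\frac{\EE Y^2}{(\EE Y)^2}=2^{-k}\sum_{I\subseteq[k]}u\,q(\rho_I).
\]
By Hoeffding's inequality, the sets with $|I|<k/4$ contribute at most $ue^{-k/8}\le u/n$. For the other sets $u\,q(\rho_I)\le(2+o(1))k/|I|$. This bound is $O(1)$, and it is $4+o(1)$ for all but $o(2^k)$ sets $I$. As $\rho_1$ is odd, exactly half of the $\rho_I$ are odd, and these contribute nothing. Therefore $\EE Y^2/(\EE Y)^2\le2+o(1)$.

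{\bf (2)} For permutations $g,\theta$ of $U$, where $\theta$ has no fixed point, let $H(g,\theta)$ be the digraph with the ``plain'' arcs $x\to g(x)$ and the ``twisted'' arcs $x\to g\theta(x)$. Let $\xi_j$ count the $j$-cycles of $H(\tau,\rho_{[k]})$, with loops as $1$-cycles.

Conditioned on being a $u$-cycle, $h=\tau\rho_I$ is a uniform one. Also
\[
H(\tau,\rho_{[k]})=H(h,\theta_I),\qquad\theta_I:=\rho_I^{-1}\rho_{[k]\setminus I},
\]
as digraphs. So for \eqref{mom} it suffices to find the factorial moments of the cycle counts in $H(g,\theta)$, uniformly in $\theta$, when $g$ is a uniform permutation or a uniform $u$-cycle.

Consider a tuple of distinct potential cycles of given lengths, with each arc marked plain or twisted. Let $S$ be their vertex set, and $v=|S|$. Their presence prescribes $g^{-1}$ on $S$, which has probability $O(u^{-v})$. Only $O(u^{v-1})$ tuples with $|S|=v$ have $S\cap\theta(S)\ne\emptyset$, so these contribute $o(1)$. They include all realizable tuples whose cycles are not vertex-disjoint. Indeed, some vertex of such a tuple has both its in-neighbors in $S$, and these are of the form $x$ and $\theta(x)$.

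Each remaining tuple prescribes a partial injection, which contains a cycle exactly when one of the potential cycles is entirely plain. If $g$ is a uniform permutation, the tuple is present with probability $(1+o(1))u^{-v}$. The same holds for a uniform $u$-cycle, unless some cycle is entirely plain, when the probability is zero. There are $(1+o(1))u^j/j$ positions for a $j$-cycle, and respectively $2^j$ or $2^j-1$ possible markings. This proves \eqref{mom}.
\end{proof}

\subsection{Cycles that miss the reserve.}
For a permutation $g$ and a set $S$, let $g_S$ be the first-return map of $g$ on $S$. If $\theta$ moves only points of $S$, then
\begin{equation}\label{ret}
(g\theta)_S=g_S\,\theta,\quad\text{and $g\theta$ and $g$ have the same cycles disjoint from $S$.}
\end{equation}

\begin{lemma}\label{absorb}
There is a randomized polynomial-time procedure that uses only $G$ and the cycles of $f$ disjoint from $U$, and returns an admissible $\rho_*$ moving $o(u)$ points, none of them in $U$. With probability at least $1-3\delta-o(1)$, every cycle of $f\rho_*$ meets $U$.
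\end{lemma}

\begin{proof}
{\bf (1)} Let $f$ have $r$ cycles disjoint from $U$, and let $W$ be their union. The expected number of such cycles of length $j$ is at most $(1-u/n)^j/j$. So $\EE|W|\le n/u$ and $\EE r\le1+\log n$, and a.a.s.
\begin{equation}\label{W}
|W|\le\sqrt{n/\log n},\qquad r\le\log^{5/4}n .
\end{equation}
If \eqref{W} does not hold, or if the procedure below fails, we return the identity.

List these cycles in a uniformly random order, each from a uniformly random starting point. Given the sequence of lengths $j_1,\dots,j_r$, by symmetry the list is a uniformly random sequence of distinct elements of $V\setminus U$. We read it one element at a time and choose cycles $Q_1,\dots,Q_r$ of $G$.

Before reading the $i$-th cycle of the list, apply Lemma \ref{core} with $w\equiv1$, and with $X$ consisting of $U$, the elements already read, and the vertices of $Q_1,\dots,Q_{i-1}$. By \eqref{W}, $|X|\le s/2$. Let $x_i$ be the first element of the $i$-th cycle that lies in the resulting set $C$. As soon as $x_i$ is read, use \eqref{short} to choose a cycle $Q_i$ of $G[C]$ through $x_i$, of length at most $\ell$. The procedure fails if (a) some $x_i$ does not exist, or (b) a newly read element lies on a cycle $Q_i$ chosen earlier.

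Given the lengths, failure (a) occurs at the $i$-th cycle with probability at most $(2\delta+o(1))^{j_i}$. Averaging over the lengths, its total probability is at most
\[
\sum_{j\ge1}\frac{(2\delta+o(1))^j}{j}\le3\delta .
\]
Given lengths that satisfy \eqref{W}, failure (b) has probability at most
\[
\frac{|W|\,r\ell}{n-u-|W|}=O(\log^{-1/4}n).
\]
In the absence of failure, the $Q_i$ are disjoint, they miss $U$, and $Q_i\cap W=\{x_i\}$. Let $\rho_*$ be their product. It moves at most $r\ell=o(u)$ points.

{\bf (2)} Condition on a successful run, that is, on the whole list. We show that a.a.s.\@ no cycle of $f\rho_*$ misses $U$. Let $N=\bigcup_iQ_i\setminus W$, so $|N|=o(u)$, and let $\rho_\circ$ be the permutation of $N$ obtained by skipping $x_i$ in each $Q_i$. Put
\[
\varphi=f_{U\cup N},\qquad S=U\cup N\cup\{x_1,\dots,x_r\}.
\]
Every cycle of $f$ meets $S$. The map $f_S$ fixes each $x_i$ and equals $\varphi$ on $U\cup N$. By \eqref{ret}, every cycle of $f\rho_*$ meets $S$, and $(f\rho_*)_S=f_S\rho_*$. This map takes the predecessor of $x_i$ on $Q_i$ to $x_i$, and takes $x_i$ to $\varphi(\rho_*(x_i))\in U\cup N$. Consequently every cycle of $f\rho_*$ meets $U\cup N$, and
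\[
(f\rho_*)_{U\cup N}=\varphi\rho_\circ .
\]
It remains to show that a.a.s.\@ $\varphi\rho_\circ$ has no cycle inside $N$.

Under our conditioning, $f$ restricted to $V\setminus W$ is uniform among the permutations all of whose cycles meet $U$. By \eqref{ret}, the number of permutations of $V\setminus W$ that have all cycles meeting $U\cup N$, and a given first-return map on $U\cup N$, does not depend on that map. So $\varphi$ is a uniform permutation of $U\cup N$, conditioned to have no cycle inside $N$. An unconditioned uniform permutation has such a cycle with probability at most
\[
\sum_{j\ge1}\frac1j\Bigl(\frac{|N|}{u+|N|}\Bigr)^j=o(1),
\]
and so does its product with $\rho_\circ$, which is uniform too. Conditioning on an event of probability $1-o(1)$ leaves the latter probability $o(1)$.
\end{proof}

\subsection{The Hamilton cycle.}
Let $\tau=(f\rho_*)_U$. For a permutation $\theta$ of $U$, the substitution $f\mapsto f\theta$ preserves the distribution of $f$. By \eqref{ret} it does not change the input to the procedure of Lemma \ref{absorb}. Since $\theta$ commutes with $\rho_*$, it replaces $\tau$ by $\tau\theta$. Hence $\tau$ is a uniform permutation of $U$.

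By Lemmas \ref{join} and \ref{absorb}, with probability at least $1-3\delta-o(1)$ every cycle of $f\rho_*$ meets $U$, and $\tau\rho_I$ is a $u$-cycle for some $I$. By \eqref{ret}, $f\rho_*\rho_I$ is then an $n$-cycle. The permutation $\rho_*\rho_I$ is admissible and moves $O(\sqrt n\log n)$ points. We find $I$ by trying all $2^k=O(n^6)$ sets. \qed

\section{Proof of Theorem \ref{sharp}}

We construct a graph all of whose perfect matchings have the same sign. The example is in the spirit of Kasteleyn's sign rule for planar graphs \cite{Kas}.

Take a large $q\times q$ square grid, and call its horizontal and vertical lines streets. Direct the horizontal streets alternately east and west, and the vertical ones alternately north and south. A directed cycle is a simple polygon of even length, and along it the direction turns through $\pm2\pi$. So the numbers of east-to-north and of north-to-east turns differ by one, and their sum is odd.

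Call a vertex special if its two streets point east and north. The turns just counted are exactly the turns at special vertices. Every eastbound arc has exactly one special end. A special vertex is incident to an odd number of eastbound arcs of the cycle precisely when the cycle turns there. So every cycle has an odd number of eastbound arcs.

Now subdivide each eastbound arc once. The resulting digraph $G$ has $n\in[q^2,2q^2]$ vertices, and all its cycles are odd. Let $B$ have two copies of $V(G)$ as its sides, with row $x$ joined to column $x$ and to the out-neighbors of $x$. The identity is a perfect matching. Every perfect matching is a product of disjoint cycles of $G$, hence an even permutation. So $D(B,\pi)$ can be Hamiltonian only if $\pi$ has the sign of an $n$-cycle, which has probability $1/2$.

It remains to bound $|\partial K|=|\Gamma(K)|-|K|$. Suppose that $|\partial K|<\eps q$, for a small fixed $\eps>0$. Call a street clear if it misses $\partial K$, counting the subdividing vertices as part of the street. Among the $\lceil2\eps q\rceil+2$ streets nearest to any side of the grid and parallel to it, there are clear streets of both directions. So four clear streets bound a directed rectangle that encloses all but $O(\eps n)$ vertices. An enclosed vertex on a clear street can reach the rectangle, and be reached from it, along that street. Thus $G-\partial K$ has a strongly connected set of $n-O(\eps n)$ vertices. No arc of $G-\partial K$ leaves $K$, so $K$ either contains this set or misses it. If $\eps$ is small in terms of $\delta$, then $|K|>(1-\delta)n$ or $|K|<\delta n$. The theorem holds with $c=\eps/2$. \qed

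\section{Proof of Theorem \ref{two}}

Let every vertex draw both of its selections in advance, the second to be used only if the vertex is unpopular. In this coupling $B_{n,1}\subseteq B_{n,m}$. The distribution of $B_{n,m}$ is invariant under permutations of the columns. By Corollary \ref{cor}, it suffices to show that, for each fixed $\delta>0$, a.a.s.\@ $B_{n,1}$ has a perfect matching and $\delta$-surplus. As in \cite{KOP}, we count minimal obstructions by means of generating functions.

Put $\gamma=\min\{\delta/2,10^{-8}\}$. We consider pairs $K\subseteq V_1$, $L\subseteq V_2$, with $|K|=k$ and $|L|=l$, in two ranges:
\[
\text{(I)}\ \ 2\le k\le\lceil n/2\rceil,\ l=k-1;\qquad
\text{(II)}\ \ \lfloor\gamma n\rfloor\le k\le n/2,\ k\le l\le k+s .
\]
We write $a\lesssim b$ for $a\le k^{O(1)}b$ in range (I), and for $a\le e^{o(n)}b$ in range (II), uniformly in each range. Let $t=k/n$, so $t\le0.51$, and put
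\[
r(x):=\PP(\text{Poisson}(x)\ge2)=1-(1+x)e^{-x},\qquad g(x):=r(x)/x .
\]

If $\Gamma(K)\subseteq L$, then the following two events hold.

$\mathcal R$: every column outside $L$ makes its first selection outside $K$. Its second selection is outside $K$ too, unless the column receives at least two first selections from $V_1\setminus K$.

$\mathcal L$: every row of $K$ makes its first selection in $L$. Its second selection is in $L$ too, unless the row receives at least two first selections from $L$.

The numbers of first selections that the columns receive from $V_1\setminus K$ are multinomial, hence negatively associated \cite{JP}. So the mean of a product of nonnegative increasing functions, one of each number, is at most the product of the means. Each of these numbers is at least two with the same probability $r'\le r(1-t)+1/n$, by Poisson approximation. Therefore
\[
\PP(\mathcal R)\le\bigl[(1-t)(1-t+tr')\bigr]^{n-l}\lesssim(1-t)^{2(n-k)}e^{kr(1-t)} .
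\]
The number of pairs $(K,L)$ is $\binom nk\binom nl\lesssim n^{-1}t^{-2k}(1-t)^{-2(n-k)}$. The event $\mathcal R$ is determined by the selections of the vertices outside $K\cup L$. So, for an event $\mathcal E$ defined in terms of the selections of $K\cup L$,
\begin{equation}\label{pairs}
\EE\bigl|\{(K,L):\ \mathcal R\cap\mathcal E\text{ holds}\}\bigr|\lesssim n^{-1}t^{-2k}e^{kr(1-t)}\,\PP(\mathcal E).
\end{equation}

\subsection{Columns with two contacts.}
Let $E_{k,l}$ be the expected number of pairs such that $\Gamma(K)=L$ and every column of $L$ has at least two neighbors in $K$. We prove that in both ranges
\begin{equation}\label{E}
E_{k,l}\lesssim n^{-1}e^{-0.01k}.
\end{equation}

A {\it contact} of a column in $L$ is one of its own two selections that falls in $K$, whether used or not, or one of the selections constrained by $\mathcal L$ that falls on this column. We apply \eqref{pairs} to the event $\mathcal E$ that $\mathcal L$ holds and each column of $L$ has at least two contacts.

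Condition on the first selections of $L$. Suppose that $v$ of them fall in $K$, and that $p\le l/2$ rows of $K$ receive at least two of them. Then $\mathcal L$ constrains $M=2k-p$ selections, and the conditional probability of $\mathcal E$ is
\begin{equation}\label{gf}
\frac{M!}{n^M}\,[z^M]\,\bigl(e^z-1+t\bigr)^v\bigl(e^z-1-(1-t)z\bigr)^{l-v}.
\end{equation}
{\it Explanation.} A column whose first selection is in $K$ must either receive one of the $M$ selections, or receive none and make its second selection in $K$. Any other column of $L$ must either receive at least two, or receive one and make its second selection in $K$.

We bound the coefficient by evaluating at $z=3/2$. Put
\[
\alpha=e^{3/2}-1+t,\qquad\beta=\alpha-\frac{3-t}{2},\qquad\kappa=\frac{16}{9e^2}.
\]
Since $M!\le(2k)!/(2k-l/2)^p$, Stirling's formula shows that \eqref{gf} is $\lesssim(\kappa t^2)^k\,t^{-p}\alpha^v\beta^{l-v}$. Let $F(x)=1+x+t^{-1}(e^x-1-x)$. The sum of $t^{-p}$ over all assignments of $v$ given columns to rows of $K$ is $v!\,[x^v]F(x)^k\le v!\,t^{-v}F(t)^k$. Hence
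\begin{align*}
\PP(\mathcal E)&\lesssim(\kappa t^2)^kF(t)^k\sum_{v=0}^l\binom lv\frac{v!}{k^v}\,\alpha^v\bigl((1-t)\beta\bigr)^{l-v}\\
&\le(\kappa t^2)^kF(t)^k\;l!\Bigl(\frac\alpha k\Bigr)^l\exp\Bigl(\frac{k(1-t)\beta}{\alpha}\Bigr).
\end{align*}
Here $l!(\alpha/k)^l\lesssim(\alpha/e)^k$, and $F(t)=e^t\bigl(1+(1-t)g(t)\bigr)\le e^{t+(1-t)g(t)}$. So \eqref{pairs} gives $E_{k,l}\lesssim n^{-1}e^{k\psi(t)}$, where
\[
\psi(t):=\log(\kappa\alpha)+(1-t)\Bigl(g(t)+g(1-t)-\frac{3-t}{2\alpha}\Bigr).
\]
The function $g(x)=\int_0^1xye^{-xy}\,dy$ is concave on $[0,1]$, because the integrand is concave in $x$. Thus
\[
g(t)+g(1-t)\le2g(1/2)=4-6e^{-1/2}<0.361 .
\]
For $t\le0.51$ we have $\alpha<4$, so $(3-t)/(2\alpha)>0.311$. Also
$\log(\kappa\alpha)\le\kappa\alpha-1\le-0.162+0.241t$. Altogether
\[
\psi(t)\le-0.162+0.241t+0.05(1-t)<-0.01,
\]
which proves \eqref{E}.

If there is no perfect matching, take a smallest set $K$, on either side, with $|\Gamma(K)|<|K|=k$. By minimality $|\Gamma(K)|=k-1$, and every vertex of $\Gamma(K)$ has at least two neighbors in $K$. There are no isolated vertices, so $k\ge2$. The complement of $\Gamma(K)$ in its side violates Hall's condition too, so $k\le n-k+1$. By \eqref{E} in range (I), and the symmetry between rows and columns,
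\[
\PP(B_{n,1}\text{ has no perfect matching})\le\frac2n\sum_{k\ge2}k^{O(1)}e^{-0.01k}=O(1/n).
\]

\subsection{Matchable sets of size $\lfloor\gamma n\rfloor$.}\label{small}
Let $k=\lfloor\gamma n\rfloor$ and $l=k+s$. We show that a.a.s.\@ there is no pair with $\Gamma(K)\subseteq L$ such that $K$ can be matched into $L$.

Call a row of $K$ {\it untouched} if it receives none of the $2l$ selections drawn by $L$. We apply \eqref{pairs} to the event $\mathcal E$ that $\mathcal L$ holds and the untouched rows can be matched into $L$ along their own selections.

Condition on all selections of $L$, and let $\nu$ of them fall in $K$. Then $\mathcal L$ has probability $(l/n)^{2k-p}\lesssim t^{2k-\nu/2}$, since $p\le\nu/2$. There are $a\ge k-\nu$ untouched rows. Given $\mathcal L$, each of them has two independent uniform selections in $L$. So, with $y=t^{1/4}$, the probability that they can be matched is at most
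\[
2^a\frac{(l)_a}{l^a}=2^a\,\frac{l!}{l^l}\cdot\frac{l^{l-a}}{(l-a)!}
\le2^k\,\frac{l!}{l^l}\,y^{-(l-a)}e^{yl}\lesssim(2/e)^k\,y^{-\nu}e^{yk}.
\]
The variable $\nu$ is binomial with parameters $(2l,t)$, so $\EE\,t^{-3\nu/4}\le e^{2ly}$. It follows that $\PP(\mathcal E)\lesssim t^{2k}(2/e)^ke^{3yk}$. Now $r(1-t)\le1-2/e$ and $y\le0.01$. By \eqref{pairs}, the expected number of pairs is at most
\[
\exp\bigl(k(\log2-2/e+0.03)+o(n)\bigr).
\]
This tends to zero, since $\log2-2/e<-0.04$.

\subsection{The surplus.}
Suppose that $B_{n,1}$ has a perfect matching, but $|\Gamma(K)|<|K|+s$ for some $K\subseteq V_1$ with $\delta n\le|K|\le(1-\delta)n$. If $|K|>n/2$, replace $K$ by $K'=V_2\setminus\Gamma(K)$. Its size is between $\delta n-s$ and $n/2$, and $|\Gamma(K')|\le n-|K|<|K'|+s$. So in either case one of the sides contains a set $K$ with
\[
\gamma n\le|K|\le n/2,\qquad|\Gamma(K)|<|K|+s .
\]
While $|K|>\lfloor\gamma n\rfloor$ and some vertex of $\Gamma(K)$ has only one neighbor in $K$, delete that neighbor from $K$. The difference $|\Gamma(K)|-|K|$ does not increase, and it stays nonnegative because there is a perfect matching.

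If the deletions stop with $|K|>\lfloor\gamma n\rfloor$, we have a pair counted by $E_{k,l}$ in range (II), possibly with the sides exchanged. By \eqref{E}, a.a.s.\@ no such pair exists. If they stop with $|K|=\lfloor\gamma n\rfloor$, enlarge $\Gamma(K)$ to a set of size $|K|+s$. This gives a pair that Section \ref{small} a.a.s.\@ excludes. Hence a.a.s.\@ $B_{n,1}$ has a perfect matching and $\delta$-surplus. \qed

\end{document}
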